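\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\lp}{\mathsf{l}}
\newcommand{\rp}{\mathsf{r}}
\newcommand{\Ss}{\Sigma^{\ast}}
\newcommand{\bS}{\overline{\Sigma}}
\newcommand{\bSs}{\overline{\Sigma}{}^{\ast}}
\newcommand{\bB}{\overline{B}}
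\newcommand{\mS}{\mu\Sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\rho}{\varrho}

\title{Step-Indexed Logical Relations as Preimages of Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goncharov, Milius, Tsampas and Urbat proved that the step-indexed logical
relation of a language specified in higher-order abstract GSOS is a congruence
whenever the weak operational model is a lax bialgebra. We derive their theorem
from one elementary closure property: the preimage of an up-closed congruence
under an algebra morphism and a lax algebra morphism is a congruence. The proof
is self-contained and consists of a few lines of equational reasoning. It avoids
the result on canonical liftings of free monads that the original proof imports,
and it needs three hypotheses fewer. We also shorten the accompanying existence
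proof for the contextual preorder.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two programs are \emph{contextually equivalent}~\cite{morris} if no surrounding
program can tell them apart. To establish this without inspecting every context,
one looks for a relation that contains the two programs, respects observations,
and is a \emph{congruence}, i.e.\ is preserved by the constructors of the
language. For higher-order languages with recursive types, the usual choice is a
\emph{step-indexed logical relation}~\cite{am01}, and most of the work lies in
verifying the congruence property.

Goncharov, Milius, Tsampas and Urbat~\cite{gmtu24} carried out this verification
once and for all in \emph{higher-order abstract GSOS}~\cite{gmstu23}. There the
programs of a language form an algebra $(X,a)$, and their strong and weak
transitions form coalgebras $c,\wt c\colon X\to B(X,X)$. The logical relation
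arises by transfinite iteration of
\begin{equation}\label{eq:step}
  S\;\mapsto\; S\wedge (c\times\wt c)^{-1}[\bB(S,S)],
\end{equation}
where $\bB$ lifts the behaviour functor $B$ to relations. Their main theorem says
that if $c$ is a bialgebra structure and $\wt c$ a lax one, then this iteration,
started at a congruence, only produces congruences.

The original proof treats the two conjuncts of~\eqref{eq:step} separately. For
the second one it assembles a large, laxly commuting diagram of spans. That
diagram depends on a result of Urbat et al.~\cite[Prop.~V.4]{utgms23}, by which
the canonical relation lifting commutes with the formation of free monads if the
syntax functor preserves strong epimorphisms.

In the present paper we replace both the diagram and the imported result by the
following fact, whose proof is a single chain of three steps
(Lemma~\ref{lem:closure}).

\smallskip
\noindent\textbf{Preimage Lemma.} If $f$ is an algebra morphism, $g$ is a lax
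algebra morphism, and $Q$ is an up-closed congruence on their codomain, then
$(f\times g)^{-1}[Q]$ is a congruence.
\smallskip

\noindent
We apply it twice. Applied to the evaluation of terms, it gives all that is
needed about free algebras. Applied to $f=\pair{\id,c}$ and $g=\pair{\id,\wt c}$,
it gives the theorem, because the whole right-hand side of~\eqref{eq:step} is the
preimage of $S\times\bB(S,S)$ under $f\times g$.

The resulting Theorem~\ref{thm:main} has the same conclusion as the original and
omits three of its standing hypotheses: preservation of strong epimorphisms by
the syntax functor, stability of strong epimorphisms under pullbacks, and
stability of monomorphisms under finite coproducts. The imported result is not
reproved along the way; in fact, its conclusion can fail under our assumptions
(Example~\ref{ex:differ}). As a supplement, we give a direct proof that the
contextual preorder exists, again with fewer hypotheses
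(Theorem~\ref{thm:exists}).

\paragraph{Related work}
The theorem, its corollaries and the construction of the logical relation are due
to Goncharov et al.~\cite{gmtu24}, whose proof is the closest to ours
(Remark~\ref{rem:compare}) and the only one we know. Their result has since been
applied to call-by-push-value~\cite{gtu25}. Lax bialgebras and their use with
up-closed relations originate with Bonchi et al.~\cite{bppr15}, and were
transferred to higher-order languages by Urbat et al.~\cite{utgms23} in order to
study Howe's method. A fibrational account of that method is given by
Urbat~\cite{urbat25}.

Our tools are classical. Viewing a bialgebra structure as an algebra morphism
into an algebra of behaviours goes back to Turi and Plotkin~\cite{tp97}; see
Lenisa et al.~\cite{lpw04} for the version with pairs of a state and a behaviour.
Congruences as algebras for a lifted functor appear in the work of Hermida and
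Jacobs~\cite{hj98}. Lemma~\ref{lem:free} follows the standard method for lifting
adjoints along topological functors, known as Wyler's taut lift
theorem~\cite[Sec.~21]{ahs90}. Our contribution is the reduction of the
congruence theorem to these ideas.

\section{Preliminaries}

\subsection{Category Theory}

Throughout, $\C$ is a complete and well-powered category with finite coproducts.
We write $\pair{f,g}$ for pairing, $\fst$ for the first projection, $\inl$ for
the first injection, and $\nabla\colon Y+Y\to Y$ for the codiagonal.

\paragraph{Algebras}
An \emph{algebra} for a functor $\Sigma\colon\C\to\C$ is a pair $(A,a)$ with
$a\colon\Sigma A\to A$, and an \emph{algebra morphism} $f\colon(A,a)\to(D,d)$
satisfies $d\cdot\Sigma f=f\cdot a$. The free algebra on $Y$ is written $\Ss Y$,
with unit $\eta\colon Y\to\Ss Y$. Thus each $h\colon Y\to A$ determines a unique
algebra morphism $h^\#\colon\Ss Y\to A$ with $h^\#\cdot\eta=h$. The initial
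algebra is $(\mS,\iota)$.

\paragraph{Relations}
A \emph{relation} on $Y$ is a subobject
$\pair{\lp_S,\rp_S}\colon S\rightarrowtail Y\times Y$. For $x,y\colon T\to Y$ we
write $S(x,y)$ if $\pair{x,y}$ factors through $S$. So the related pairs are
those of the form $(\lp_S\cdot h,\rp_S\cdot h)$, and they are closed under
precomposition. The relations on $Y$ form a complete lattice with top element
$\top$, and $\Delta$ denotes the diagonal. Meets, products and preimages are
limits in $\C$, whose universal properties read
\begin{align*}
 \textstyle(\bigwedge_i S_i)(x,y) &\iff S_i(x,y)\text{ for all $i$},\\
 (S\times Q)(\pair{x,u},\pair{y,v}) &\iff S(x,y)\text{ and }Q(u,v),\\
 (f\times g)^{-1}[Q](x,y) &\iff Q(f\cdot x,g\cdot y).
\end{align*}
Given relations $S$ on $Y$ and $Q$ on $Z$, a \emph{relation morphism}
$f\colon S\to Q$ is a morphism $f\colon Y\to Z$ with $S\le(f\times f)^{-1}[Q]$.
This defines a category $\Rel(\C)$ with products $S\times Q$. Its coproduct $S+Q$
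is the least relation on $Y+Z$ that makes both injections relation morphisms.

\paragraph{Liftings}
A \emph{relation lifting} of $B\colon\C^{\mathsf{op}}\times\C\to\C$ is a functor
$\bB\colon\Rel(\C)^{\mathsf{op}}\times\Rel(\C)\to\Rel(\C)$ that acts as $B$ on
underlying objects and morphisms. The \emph{canonical lifting} $\bS$ of an
endofunctor $\Sigma$ sends $S$ to the image of
$\pair{\Sigma\lp_S,\Sigma\rp_S}$, that is, to the least relation that relates
$\Sigma\lp_S$ to $\Sigma\rp_S$. Precomposing with $\Sigma h$, we see that $\bS S$
is also the least relation that relates $\Sigma x$ to $\Sigma y$ whenever
$S(x,y)$.

\paragraph{Preordered objects}
An object $D$ is \emph{preordered} if each hom-set $\C(T,D)$ carries a preorder
$\preceq$, and precomposition is monotone. A relation $Q$ on $D$ is
\emph{up-closed} if $Q(u,v)$ and $v\preceq w$ imply $Q(u,w)$. If $\preceq$ is
equality, then every relation is up-closed.

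\subsection{Higher-Order Abstract GSOS}

The syntax of a language is given by a functor $\Sigma=V+\Sigma'$ that admits all
free algebras, where $V$ is an object of variables, and its behaviour by a
functor $B\colon\C^{\mathsf{op}}\times\C\to\C$. The operational rules take the
following form~\cite{gmstu23}.

\begin{definition}[Higher-Order GSOS Law]
A \emph{$V$-pointed higher-order GSOS law} is a family
\[ \rho_{X,Y}\colon\Sigma(X\times B(X,Y))\to B(X,\Ss(X+Y)) \]
that is dinatural in the pointed object $p_X\colon V\to X$ and natural in $Y$.
\end{definition}

An algebra $(X,a)$ is pointed by $p_X=a\cdot\inl$. Evaluating the terms produced
by the rules, via $\nabla^\#=\id^\#\cdot\Ss\nabla\colon\Ss(X+X)\to X$, yields the
morphism
\[ k=B(\id,\nabla^\#)\cdot\rho_{X,X}\colon\Sigma(X\times B(X,X))\to B(X,X). \]

\begin{definition}[Bialgebra]
Let $c\colon X\to B(X,X)$. The triple $(X,a,c)$ is a \emph{$\rho$-bialgebra} if
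$k\cdot\Sigma\pair{\id,c}=c\cdot a$. If $B(X,X)$ is preordered, it is a
\emph{lax $\rho$-bialgebra} if $k\cdot\Sigma\pair{\id,c}\preceq c\cdot a$.
\end{definition}

The \emph{operational model} of $\rho$ is the unique $\rho$-bialgebra
$(\mS,\iota,\gamma)$ on the initial algebra; it is defined by primitive
recursion.

\section{Logical Relations via Preimages}

\subsection{Congruences}

\begin{definition}
A \emph{congruence} on an algebra $(A,a)$ is a relation $S$ on $A$ such that $a$
is a relation morphism $\bS S\to S$.
\end{definition}

Hence a $\bS$-algebra is just a $\Sigma$-algebra together with a congruence. By
the description of $\bS S$ as a least relation, $S$ is a congruence iff
\begin{equation}\label{eq:cong}
  S(x,y)\implies S(a\cdot\Sigma x,\,a\cdot\Sigma y).
\end{equation}
It suffices to check this for $(x,y)=(\lp_S,\rp_S)$, where it says that the
object $S$ has an algebra structure for which $\lp_S$ and $\rp_S$ are algebra
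morphisms.

\begin{lemma}[Preimage Lemma]\label{lem:closure}
\leavevmode
\begin{enumerate}
\item Any meet of congruences on an algebra is a congruence.
\item Let $(A,a)$ and $(D,d)$ be algebras with $D$ preordered, and let
$f,g\colon A\to D$ satisfy
\[ d\cdot\Sigma f=f\cdot a\qquad\text{and}\qquad d\cdot\Sigma g\preceq g\cdot a. \]
If $Q$ is an up-closed congruence on $(D,d)$, then $(f\times g)^{-1}[Q]$ is a
congruence on $(A,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from~\eqref{eq:cong}. For (2), suppose that
$Q(f\cdot x,g\cdot y)$. Writing $Q$ in infix notation, we have
\[
 f\cdot a\cdot\Sigma x\;=\;d\cdot\Sigma(f\cdot x)\;\mathrel{Q}\;
 d\cdot\Sigma(g\cdot y)\;\preceq\;g\cdot a\cdot\Sigma y.
\]
By up-closure, $Q(f\cdot a\cdot\Sigma x,\,g\cdot a\cdot\Sigma y)$. This
is~\eqref{eq:cong} for the preimage.
\end{proof}

For a relation $Q$ on $Y$, let $\bSs Q$ be the least congruence on $\Ss Y$ such
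that $\eta\colon Q\to\bSs Q$ is a relation morphism. It exists by part~(1), and
part~(2) justifies the notation:

\begin{lemma}\label{lem:free}
If $S$ is a congruence on $(A,a)$ and $h\colon Q\to S$ is a relation morphism,
then so is $h^\#\colon\bSs Q\to S$. Thus $\bSs Q$ is the free $\bS$-algebra on
$Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closure}(2), with equality as the preorder,
$P=(h^\#\times h^\#)^{-1}[S]$ is a congruence. Since $h^\#\cdot\eta=h$, we have
$\eta\colon Q\to P$, so $\bSs Q\le P$. Uniqueness of the extension is inherited
from $\C$.
\end{proof}

\subsection{Step-Indexed Logical Relations}

We now state the setting of~\cite[Sec.~4.4]{gmtu24}, less the three hypotheses
named in the introduction.

\begin{assumptions}\label{asm}
We fix the following data:
\begin{enumerate}
\item a functor $\Sigma=V+\Sigma'$ admitting free algebras, with its canonical
lifting $\bS$;
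\item a functor $B$ with an arbitrary relation lifting $\bB$;
\item a preorder on every $B(X,Y)$, such that all relations $\bB(S,Q)$ are
up-closed;
\item a $V$-pointed higher-order GSOS law $\rho$ that lifts to a
$\Delta_V$-pointed law of $\bS$ over $\bB$. This means that
\[ \rho_{X,Y}\colon\bS(S\times\bB(S,Q))\to\bB(S,\bSs(S+Q)) \]
is a relation morphism for all relations $S$ on $X$ with $S(p_X,p_X)$ and $Q$ on
$Y$.
\end{enumerate}
\end{assumptions}

\begin{construction}[\cite{gmtu24}]
For $c,\wt c\colon X\to B(X,X)$ and a relation $R$ on $X$, put
\begin{align*}
 \square^0R&=R,\\
 \square^{\alpha+1}R&=\square^\alpha R\wedge
   (c\times\wt c)^{-1}[\bB(\square^\alpha R,\square^\alpha R)],\\
 \square^\alpha R&=\textstyle\bigwedge_{\beta<\alpha}\square^\beta R
   \qquad\text{for limit ordinals $\alpha$}.
\end{align*}
As $\C$ is well-powered, this decreasing chain stabilizes at some ordinal $\nu$.
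\end{construction}

\begin{theorem}\label{thm:main}
Suppose that $(X,a,c)$ is a $\rho$-bialgebra and $(X,a,\wt c)$ a lax
$\rho$-bialgebra. If $R$ is a congruence on $(X,a)$, then so is
$\square^\alpha R$ for every ordinal $\alpha$.
\end{theorem}

\begin{proof}
Give $D=X\times B(X,X)$ the algebra structure $d=\pair{a\cdot\Sigma\fst,\,k}$,
and preorder it by equality in the first component and $\preceq$ in the second.
For $f=\pair{\id,c}$ and $g=\pair{\id,\wt c}$, the two bialgebra conditions say
precisely that
\[ d\cdot\Sigma f=f\cdot a\qquad\text{and}\qquad d\cdot\Sigma g\preceq g\cdot a. \]

Let $S$ be any congruence on $(X,a)$. We claim that $Q=S\times\bB(S,S)$ is an
up-closed congruence on $(D,d)$. It is up-closed because $\bB(S,S)$ is. Moreover,
both components of $d$ are composites of relation morphisms:
\[
 \bS Q\xrightarrow{\;\Sigma\fst\;}\bS S\xrightarrow{\;a\;}S,
 \qquad\quad
 \bS Q\xrightarrow{\;\rho_{X,X}\;}\bB(S,\bSs(S+S))
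      \xrightarrow{\;B(\id,\nabla^\#)\;}\bB(S,S).
\]
The last arrow comes from Lemma~\ref{lem:free} for $\nabla\colon S+S\to S$. The
arrow $\rho_{X,X}$ comes from Assumption~\ref{asm}(4), whose premise
$S(p_X,p_X)$ follows by precomposing $S(a\cdot\Sigma\lp_S,a\cdot\Sigma\rp_S)$
with $\inl\colon V\to\Sigma S$. Hence $d\colon\bS Q\to Q$, as claimed.

By Lemma~\ref{lem:closure}(2), the relation
\[ (f\times g)^{-1}[Q]\;=\;S\wedge(c\times\wt c)^{-1}[\bB(S,S)] \]
is a congruence. So successor steps preserve congruences. Limit steps do so by
Lemma~\ref{lem:closure}(1), and the theorem follows by induction on $\alpha$.
\end{proof}

\begin{example}
For untyped combinatory logic one takes $\C=\mathbf{Set}$ and
$B(X,Y)=\mathcal P(Y+Y^X)$, ordered by inclusion~\cite[Sec.~2]{gtu25}. An element
of $D$ is a term together with a set of reducts and functions, and application in
$D$ executes the two rules for application:
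\[
 (t,U)\,(s,W)=\bigl(t\,s,\ \{t'\,s\mid t'\in U\cap X\}\cup
                          \{\varphi(s)\mid\varphi\in U\cap X^X\}\bigr).
\]
The map $f$ annotates a term with its strong transitions, and $g$ with its weak
ones.
\end{example}

The three corollaries of~\cite{gmtu24} follow at once. In them,
$(\mS,\iota,\gamma)$ is the operational model, $(\mS,\iota,\wt\gamma)$ is a lax
$\rho$-bialgebra, and $\square^\alpha$ is formed with respect to
$(\gamma,\wt\gamma)$.

\begin{corollary}[Congruence]\label{cor:cong}
Every $\square^\alpha\top$ is a congruence on $\mS$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $R=\top$.
\end{proof}

\begin{corollary}[Fundamental Property]\label{cor:refl}
The relation $\square^\nu\top$ is reflexive.
\end{corollary}

\begin{proof}
Every congruence $S$ on $\mS$ is reflexive: there is an algebra morphism
$h\colon\mS\to S$, and $\lp_S\cdot h=\id=\rp_S\cdot h$ by initiality.
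\end{proof}

Let $O$ be a reflexive and transitive relation on $\mS$, representing the
observations. A relation is \emph{$O$-adequate} if it is contained in $O$. The
\emph{contextual preorder} $\lesssim^O$ is the greatest $O$-adequate congruence,
if there is one. With this definition, Corollary~\ref{cor:cong} gives:

\begin{corollary}[Soundness]\label{cor:sound}
If $\lesssim^O$ exists and $\square^\nu\top$ is $O$-adequate, then
$\square^\nu\top\le{\lesssim^O}$.
\end{corollary}

\begin{remark}\label{rem:compare}
We compare our argument with that of~\cite{gmtu24}.
\begin{enumerate}
\item Both are transfinite inductions that use the lifted law and up-closure in
the successor step. Here that step is a single preimage along fixed maps $f,g$,
so there are no separate subgoals and no witnessing morphisms between spans to
construct. The proof depends on Lemmas~\ref{lem:closure} and~\ref{lem:free} only.
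It uses neither the orthogonality of strong epimorphisms and monomorphisms nor
the (di)naturality of $\rho$.
\item In~\cite{gmtu24}, the free $\bS$-algebra $\bSs Q$ is identified with
$\overline{\Ss}Q$, the canonical lifting of the functor $\Ss$ applied to $Q$,
by~\cite[Prop.~V.4]{utgms23}. Our theorem does not need that proposition even if
Assumption~\ref{asm}(4) is read with $\overline{\Ss}$ in place of $\bSs$. Indeed,
put $K=\bSs Q$ and choose $h\colon Q\to K$ in $\C$ with
$\lp_K\cdot h=\eta\cdot\lp_Q$ and $\rp_K\cdot h=\eta\cdot\rp_Q$. Since $\lp_K$
and $\rp_K$ are algebra morphisms, $\lp_K\cdot h^\#=\Ss\lp_Q$ and
$\rp_K\cdot h^\#=\Ss\rp_Q$. Thus $\overline{\Ss}Q\le\bSs Q$, and by functoriality
of $\bB$ that reading of the assumption implies ours.
\end{enumerate}
\end{remark}

Under our assumptions the last inequality can be strict, so that the
identification used in the original proof is unavailable.

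\begin{example}\label{ex:differ}
Let $\C$ be the category of sets with an involution, and let $\Sigma Y$ be the
disjoint union of the set of fixed points of $Y$ and the set of unordered pairs
in $Y$. Terms are built from variables by forming $\{t,t'\}$ and, when $t$ is a
fixed point, $\mathsf{fix}(t)$. Take $Y=\{0,1,p,q\}$ with the involution that
swaps just $0$ and $1$, and let $Q=\top$. The congruence $\bSs Q$ relates the
fixed points $\{0,1\}$ and $\{p,q\}$, hence also $\mathsf{fix}(\{0,1\})$ and
$\mathsf{fix}(\{p,q\})$. The relation $\overline{\Ss}Q$ does not relate the
latter two terms. A witness in $\Ss Q$ would have the form $\mathsf{fix}(t)$ with
$t=\{(0,p),(1,q)\}$ or $t=\{(1,p),(0,q)\}$, and neither of these is a fixed
point.
\end{example}

\subsection{Contextual Preorders}

Corollary~\ref{cor:sound} presupposes that $\lesssim^O$ exists. This is shown
in~\cite[Sec.~4.2]{gmtu24}, following Pitts~\cite[Thm.~7.5.3]{pitts05}, by
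analysing the transitive hull of a join of congruences as a directed join of
finite composites. The hull can be avoided, since the adequate congruences are
themselves directed. With it go the assumptions that $\C$ is infinitary extensive
and that $\Sigma$ preserves monomorphisms.

We use that every morphism of a complete well-powered category factors as a
strong epimorphism followed by a monomorphism, its
image~\cite[Prop.~4.4.3]{borceux94}. The category $\C$ has \emph{smooth
monomorphisms} if the join of each directed family of subobjects is the colimit
of that family.

\begin{theorem}[Existence of $\lesssim^O$]\label{thm:exists}
If $\C$ has smooth monomorphisms and $\Sigma$ preserves strong epimorphisms and
directed colimits, then $\lesssim^O$ exists and is a preorder.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the set of $O$-adequate congruences; it contains $\Delta$.
Write $b$ for the structure of the product algebra $\mS\times\mS$.

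For $R,S\in\mathcal R$, the pullback of the algebra morphisms $\rp_R$ and $\lp_S$
is an algebra $(P,p)$, and its outer legs form an algebra morphism
$P\to\mS\times\mS$. Factor this as $m\cdot e$ through its image, which by
definition is the composite relation $R\cdot S$. Since $\Sigma e$ is a strong
epimorphism, the square $m\cdot(e\cdot p)=(b\cdot\Sigma m)\cdot\Sigma e$ has a
diagonal, which makes $R\cdot S$ a congruence. It is $O$-adequate because $O$ is
transitive. It contains $R$ and $S$ because both are reflexive (see the proof of
Corollary~\ref{cor:refl}). So $\mathcal R$ is directed.

Its join $n\colon J\rightarrowtail\mS\times\mS$ lies below $O$, and the
inclusions $j_R\colon R\to J$ form a colimit cocone, as do the $\Sigma j_R$. If
$s_R$ is the algebra structure of $R\in\mathcal R$, then
$n\cdot j_R\cdot s_R=b\cdot\Sigma n\cdot\Sigma j_R$. As $n$ is monic, the
morphisms $j_R\cdot s_R$ therefore form a cocone, and the induced
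$s\colon\Sigma J\to J$ satisfies $n\cdot s=b\cdot\Sigma n$. Hence $J$ is the
greatest element of $\mathcal R$. It is a preorder because $\Delta$ and
$J\cdot J$ belong to $\mathcal R$.
\end{proof}

\section{Conclusion and Future Work}

The congruence theorem for step-indexed logical relations comes down to the
closure of congruences under meets and under preimages along lax algebra
morphisms. No property of the syntax functor is involved beyond its summand of
variables and the existence of free algebras. Since meets and preimages are also
available for quantitative notions of relation, it would be natural to carry the
argument over to the fibrational setting of~\cite{urbat25}, with a view to
step-indexed program distances.

\end{document}
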